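\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=28mm]{geometry}

\def\D{{\mathcal D}} \def\calP{{\mathcal P}} \def\calB{{\mathcal B}} \def\F{{\mathbb F}}
\def\PG{{\rm PG}} \def\AG{{\rm AG}} \def\GL{{\rm GL}} \def\SL{{\rm SL}} \def\SU{{\rm SU}}
\def\PSL{{\rm PSL}} \def\PGL{{\rm PGL}} \def\PSU{{\rm PSU}} \def\Sp{{\rm Sp}}
\def\GaL{{\rm \Gamma L}} \def\PGaL{{\rm P\Gamma L}} \def\Ree{{\rm Ree}} \def\Sz{{\rm Sz}}
\def\A{{\rm A}} \def\Sy{{\rm S}} \def\Ma{{\rm M}} \def\G{{\rm G}}
\def\d{\delta} \def\e{\varepsilon} \def\om{\omega} \def\le{\leqslant} \def\ge{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\begin{document}

\title{2-transitive quasi-symmetric designs}
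\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the quasi-symmetric designs that admit a $2$-transitive automorphism group. For the small Ree groups, and for these only, we assume in addition that the group is flag-transitive or that two blocks are disjoint. This extends the classification of locally $2$-homogeneous designs by Chen, Hua, Li and Wu, and Kantor's classification of $2$-transitive linear spaces.
\end{abstract}

\maketitle

\section{Introduction}

A $2$-$(v,k,\lambda)$ \emph{design} $\D=(\calP,\calB)$ consists of $v$ points and $b$ distinct $k$-sets of points, called blocks, such that every pair of points lies in exactly $\lambda>0$ blocks. We always assume $3\le k\le v-3$. The sizes of the intersections of two distinct blocks are the \emph{intersection numbers} of $\D$. There is only one precisely when $\D$ is \emph{symmetric}, that is, $b=v$. If there are exactly two, say $x<y$, then $\D$ is \emph{quasi-symmetric}. Complementing all blocks preserves this property and the automorphism group. We call $\D$ \emph{$2$-transitive} if ${\rm Aut}(\D)$ is $2$-transitive on $\calP$.

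Kantor \cite{Ka1} determined the $2$-transitive designs with one intersection number. The next case is the following.

\smallskip
\noindent{\bf Problem A.} Classify the $2$-transitive quasi-symmetric designs.
\smallskip

Several known classifications are special cases with $x=0$. Kantor \cite{Ka2} treated linear spaces, Pfaff \cite{Pf} affine designs, and Devillers and Praeger \cite{DP} pairwise transitive designs. Flag-transitive point-primitive designs with $x=0$ and $y\le10$ are studied in \cite{Lu,LZ}.

The closest result is that of Chen, Hua, Li and Wu \cite[Theorem 1.2]{CHLW}. They classify the \emph{locally $2$-homogeneous} designs, in which each point stabilizer is $2$-homogeneous on the blocks through the point, and each block stabilizer is $2$-homogeneous on the block. Such a design is $2$-transitive, and it is symmetric or quasi-symmetric with $x=0$ \cite[Lemmas 2.1, 2.4 and Proposition 5.1]{CHLW}. Their case analysis then depends on the local actions. We drop both local hypotheses, and also the condition $x=0$. Except for one family of groups, we assume nothing about the action on blocks or flags.

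\begin{theorem}\label{main}
Let $\D$ be a quasi-symmetric design, and let $G\le{\rm Aut}(\D)$ be $2$-transitive on points. If the socle of $G$ is $\Ree(q)$ with $q\ge27$, assume also that $G$ is flag-transitive or that $x=0$. Then $\D$ or its complement is one of the following\,{\rm:}
\begin{itemize}
\item[\bf(1)] a linear space from Kantor's list\,{\rm:} $\PG_1(d-1,q)$ with $d\ge4$, $\AG_1(d,q)$ with $d\ge2$ and $q\ge3$, a Hermitian or Ree unital, the nearfield affine plane of order $9$, Hering's affine plane of order $27$, or one of Hering's two $2$-$(3^6,9,1)$ designs\,{\rm;}
\item[\bf(2)] the design $\PG_{d-3}(d-1,q)$ of points and subspaces of codimension $2$, $d\ge5$\,{\rm;}
\item[\bf(3)] the design $\AG_{d-1}(d,q)$ of points and affine hyperplanes, $d\ge3$\,{\rm;}
\item[\bf(4)] a symplectic design ${\mathcal Q}^\pm(2n)$ on $2^{n-1}(2^n\pm1)$ points, $n\ge3$\,{\rm;}
\item[\bf(5)] a design in {\rm Table \ref{tab}}.
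\end{itemize}
Conversely, all these designs are quasi-symmetric and $2$-transitive.
\end{theorem}

\begin{table}[ht]
\small
\caption{Sporadic $2$-transitive quasi-symmetric designs with $\lambda>1$}\label{tab}
\begin{tabular}{ccccccll}
\toprule
$v$&$b$&$k$&$\lambda$&$x,y$&a group $G$&$G_B$&Remark\\
\midrule
6&10&3&2&$1,2$&$\PSL_2(5)$&$\Sy_3$&residual of a biplane\\
10&15&4&2&$1,2$&$\PSL_2(9)$&$\Sy_4$&residual of a biplane\\
28&36&7&2&$1,2$&$\PGaL_2(8)$&$7{:}6$&residual of a biplane\\
12&22&6&5&$0,3$&$\Ma_{11}$&$\A_6$&Hadamard $3$-design\\
21&56&6&4&$0,2$&$\PSL_3(4)$&$\A_6$&hyperovals\\
21&120&7&12&$1,3$&$\PSL_3(4)$&$\PSL_3(2)$&Baer subplanes\\
22&77&6&5&$0,2$&$\Ma_{22}$&$2^4{:}\A_6$&$S(3,6,22)$\\
22&176&7&16&$1,3$&$\Ma_{22}$&$\A_7$&heptads\\
23&253&7&21&$1,3$&$\Ma_{23}$&$2^4{:}\A_7$&$S(4,7,23)$\\
729&819&81&10&$0,9$&$3^6{:}\SL_2(13)$&$3^4{:}[24]$&two Hering spreads\\
\bottomrule
\end{tabular}
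\end{table}

\noindent{\bf Remark on Theorem \ref{main}.} The designs themselves are known; the content of the theorem is that there are no others. It settles Problem A when $x=0$, which covers the non-symmetric designs of \cite{CHLW,DP}, and when $G$ is flag-transitive. It includes the groups $G\le{\rm A}\GaL_1(v)$. We have not been able to remove the extra assumption for $\Ree(q)$, and this is the only part of Problem A that remains open.

The proof uses the classification of finite $2$-transitive groups, as listed in \cite[Chapter 7]{Ca} and \cite[Appendix 1]{Li}. It also uses Kantor's theorem \cite{Ka2} that a $2$-transitive linear space is a Desarguesian projective plane or is as in {\bf(1)}. Lists of subgroups of small index are stated where they are needed. They are read from \cite{ATLAS}, from the tables of \cite{BHR}, and in large dimension from \cite[Chapter 4 and Theorem 5.2.4]{KL}.

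Section \ref{s2} collects general facts and Section \ref{s3} describes the examples. Sections \ref{s4}--\ref{s6} deal in turn with three cases\,:
\begin{itemize}
\item[\bf(A)] $y-x=1$\,;
\item[\bf(B)] $y-x>1$ and $G$ is affine\,;
\item[\bf(C)] $y-x>1$ and $G$ is almost simple.
\end{itemize}
We write $n_p$ for the $p$-part of an integer $n$, and $U^\#$ for $U\setminus\{0\}$. Group names follow \cite{ATLAS,CHLW}.

\section{Quasi-symmetric designs}\label{s2}

Let $\D$ be quasi-symmetric, so that $b>v$. Put
\[\d=y-x,\qquad m=\frac{k-x}{\d},\qquad J=\frac{k^2-xv}{\d},\qquad \kappa=\frac{v(v-1)}b=\frac{k(k-1)}\lambda,\]
\[M=m(m-1),\qquad P=J-m,\qquad z=J-m^2,\qquad f(B,C)=\frac{|B\cap C|-x}{\d}.\]
Thus $M=P-z$, $f(B,B)=m$, and $f(B,C)\in\{0,1\}$ for distinct blocks $B,C$. None of these quantities changes when $\D$ is complemented.

Sometimes we interchange the names $x$ and $y$. This replaces $(\d,m,f,J)$ by $(-\d,1-m,1-f,v-J)$ and preserves $M$ and $\kappa$. We speak of the \emph{positive} ($x<y$) and the \emph{negative orientation}. The positive one is meant unless we say otherwise.

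The first lemma is standard; compare \cite{GS,Ne}.

\begin{lemma}\label{par}
In either orientation,
\begin{gather}
k(v-k)=\d(mv-J),\label{E1}\\
P(v-1-P)=M(v-1-\kappa).\label{E2}
\end{gather}
The last equation can also be written as
\begin{equation}\label{E3}
M\kappa=P^2-(v-1)z=J(J-2m+1)-vz=\frac{(mv-J)^2-(v-1)J(v-J)}v .
\end{equation}
In the positive orientation, $m\ge2$ is an integer, $0<J\le v$, and
\begin{equation}\label{E4}
4M\le\frac{(v-1)b}{b-v},\qquad 2J-v\le m\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{E1} follows from the definitions. Fix $B$ and let $C$ run over $\calB$. In any $2$-design, $|B\cap C|$ has mean $k^2/v$ and variance $k^2(v-k)^2/(v^2(v-1))$. So $f(B,C)$ has mean $\theta=J/v$ and variance $(m-\theta)^2/(v-1)$. Since $f(f-1)$ has mean $M/b$, this variance equals $\theta(1-\theta)+M/b$. This gives \eqref{E2} and \eqref{E3}.

The matrix $(f(B,C))$ has row sums $b\theta>0$ and rank at most $v<b$. Hence $m-1$ is an eigenvalue of the graph in which blocks are adjacent when they meet in $x$ points. So $m-1$ is an integer, and it is at most the valency $b-1-b\theta+m$. Thus $J\le v$.

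The first inequality in \eqref{E4} follows from \eqref{E2}. The matrix $(f(B,C)-\theta)$ is positive semidefinite, and so is its entrywise cube. Hence the third central moment $(1-2\theta)(m-\theta)^2/(v-1)+(m-\theta)M/b$ of $f$ is non-negative. As $m-\theta\ge m-1$, the second inequality follows.
\end{proof}

We also need three known facts. The graph just used is strongly regular \cite{GS}. If $4\le k\le v-4$, which holds when $\d>1$, then $\kappa\ge2$, with equality if and only if $\D$ is a $4$-design \cite{CvL}. In the case of equality, $\D$ is $S(4,7,23)$ or its complement \cite{Br,EIN}.

From now on $G\le{\rm Aut}(\D)$ is $2$-transitive, $B$ is a block and $K=G_B$.

\begin{lemma}\label{bt}
$G$ is transitive on $\calB$. Thus $\kappa=|K|/|G_{\alpha\alpha'}|$ for distinct points $\alpha,\alpha'$.
\end{lemma}

\begin{proof}
An orbit on blocks is a $2$-design with intersection numbers in $\{x,y\}$, so it satisfies \eqref{E2} with the same $v,m,J$. That equation determines the number of blocks.
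\end{proof}

We may therefore replace $G$ by any $2$-transitive subgroup. The next lemma is an integral version of an argument familiar from the study of permutation modules \cite{Mo}.

\begin{lemma}\label{char}
Let $Q\le G$ be a $p$-group which is regular on a set $\Delta$ and fixes all other points. Suppose that each linear character of $Q$ is conjugate in $N_G(Q)$ to its inverse. Let $\e$ be the least positive integer such that $\d/\d_p$ divides $\e^2$. Then $B$ meets the orbits of $Q'$ on $\Delta$ in numbers of points that are congruent modulo $\e$.
\end{lemma}

\begin{proof}
Identify $\Delta$ with $Q$. For a linear character $\chi\ne1$ put $\chi(B)=\sum_{u\in B\cap\Delta}\chi(u)$. All numbers $|B\cap C^u|$ are congruent modulo $\d$, so $\d$ divides $\sum_{u\in Q}|B\cap C^u|\chi(u)=\chi(B)\overline{\chi(C)}$. We can choose the block $C$ with $\overline{\chi(C)}=\chi(B)$, so $\d$ divides $\chi(B)^2$. Primes other than $p$ are unramified in $\mathbb Q(\chi)$, so $\e$ divides $\chi(B)$. Now apply Fourier inversion on $Q/Q'$.
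\end{proof}

\begin{lemma}\label{reg}
Suppose that a Sylow $p$-subgroup $Q$ of $G$ fixes a point $\alpha$ and is regular on the other points. Then $\d$ divides $k$, $x$ and $v$, the numbers $J$ and $M\kappa$ are integers, and $|K|_p$ divides $m$ or $m-1$.
\end{lemma}

\begin{proof}
Let $\alpha\notin C$. The sum $\sum_{u\in Q}|B\cap C^u|$ is $k^2$ if $\alpha\notin B$ and $k(k-1)$ if $\alpha\in B$, and its residue modulo $\d$ does not depend on $B$. So $\d\mid k$, and $\d\mid v-k$ by complementation. Hence $\d\mid x$ and $J,M\kappa\in\mathbb Z$.

Let $e=|K|_p$. Then $e<v-1$, since $3\le k\le v-3$. After complementing we have $e\mid k$, so $e\mid P$ by \eqref{E1}. In \eqref{E2} the left side is divisible by $e^2$, while $v-1-\kappa$ has $p$-part $e$. Thus $e\mid M$.
\end{proof}

\section{Infinite families}\label{s3}

A linear space with $b>v$ is quasi-symmetric with $(x,y)=(0,1)$. The first nine rows of Table \ref{tab} are classical designs; see \cite{ABB,CvL}. The remaining designs arise as follows.

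\begin{example}
Two subspaces of codimension $2$ in $\F_q^d$, $d\ge4$, meet in codimension $3$ or $4$. So $\PG_{d-3}(d-1,q)$ is quasi-symmetric, and it admits $\PSL_d(q)$.
\end{example}

\begin{example}\label{spread}
Let $V$ be an elementary abelian group. Take a spread of its character group $V^*$, with components of order $q$. The cosets of the annihilators of the components form a design on $V$ with $k=v/q$, $x=0$ and $y=v/q^2$. It is $2$-transitive if the spread admits a transitive linear group. Desarguesian spreads give $\AG_{d-1}(d,q)$. The spreads of Hering's two $2$-$(3^6,9,1)$ designs give the last row of Table \ref{tab}; compare \cite[Section 3]{ABB}.
\end{example}

\begin{example}\label{symp}
Let $\calP$ be the set of quadratic forms of type $\epsilon=\pm$ that polarize to a given symplectic form on $\F_2^{2n}$. It has size $v_n^\epsilon=2^{n-1}(2^n+\epsilon)$, and $\Sp_{2n}(2)$ is $2$-transitive on it. The blocks of ${\mathcal Q}^\epsilon(2n)$ are the sets $B_w=\{\varphi:\varphi(w)=0\}$ for $w\ne0$. Here $k=2v^\epsilon_{n-1}$, and $|B_w\cap B_{w'}|$ is $4v^\epsilon_{n-2}$ or $v^\epsilon_{n-1}$ according as $w\perp w'$ or not; see \cite{JT}.
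\end{example}

\section{The case $y-x=1$}\label{s4}

The possible parameters in this case were found by Pawale \cite{Pa}. We include a short derivation.

\begin{proposition}\label{one}
If $\d=1$ and $k\le v/2$, then $\D$ is as in {\rm Theorem \ref{main}\,(1)} or in one of the first three rows of {\rm Table \ref{tab}}.
\end{proposition}

\begin{proof}
If $x=0$, then $\lambda=1$ and \cite{Ka2} applies. Let $x\ge1$. Put $x'=v-2k+x\ge x$ and $\theta=P/(v-1)$, so that $0<\theta<1$ by \eqref{E2}. We have $k=m+x$, $v-k=m+x'$, $P=M-xx'$ and $k(k-1)=(v-1)(x+\theta)$. By \eqref{E3},
\[\lambda-y=\frac{(1-\theta)\,x\,(P-x')}{xx'+P\theta}.\]
This exceeds $-1$. If it is positive, it is less than $(1-\theta)(R\theta-1)\le(R-1)^2/(4R)$, where $R=(v-1)/x'$. The inequality $P<v-1$ reads $(x+1)(x'+1)>(m-1)(m-2)$, so $m\le x'+2$ and $R\le4+3/x'$. Hence $\lambda=y$ if $x'\ge2$. If $x'=1$, then $m=2$ or $3$, and $\lambda-y=0$ or $1/4$. So always $\lambda=y$ and $P=x'$.

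Now $k-1$ divides $\lambda(v-1)=k^2+m-1$, and hence divides $m$. Therefore $x=1$, $\lambda=2$ and $v=k(k+1)/2$. By \cite{HC}, such a design is the residual of a biplane with block size $k+2$. Its blocks correspond to the pairs in a $(k+2)$-set, and two blocks meet in one point exactly when their pairs meet. So $G$ embeds in $\Sy_{k+2}$. As $v$ is not a prime power, $G$ is almost simple. Comparing minimal degrees, we find that $k=3,4,5,7$, with socle $\A_5,\A_6,\A_7,\PSL_2(8)$ respectively. There is no biplane with block size $7$. In the other cases we may take $G=\A_5$, $\A_6$, $\PGaL_2(8)$. Then $K=\Sy_3$, $\Sy_4$, $7{:}6$, with orbit lengths $3+3$, $4+6$, $7+21$. This determines $\D$ up to isomorphism.
\end{proof}

\section{The affine case}\label{s5}

\begin{hypothesis}\label{hA}
We have $\d>1$, $\kappa>2$ and $G=V{:}G_0$, where $V=\calP$ is an elementary abelian $p$-group and $G_0$ is transitive on $V^\#$.
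\end{hypothesis}

\begin{proposition}\label{affine}
Under {\rm Hypothesis \ref{hA}}, $\D$ or its complement is $\AG_{d-1}(d,q)$ or is in the last row of {\rm Table \ref{tab}}.
\end{proposition}

By Lemma \ref{char} with $Q=V$, the number $\d$ is a power of $p$. Let $B=B_1,\dots,B_t$ represent the $V$-orbits on blocks. Let $W_i$ be the stabilizer of $B_i$ in $V$, and put $W=W_1$, $\om=|W|$ and $c=(v-1)/t$. Then $b=tv/\om$, $t\ge2$ and $\kappa=c\om$. Let $H\cong K/W$ be the group of linear parts of $K$. It has index $t$ in $G_0$ and leaves $W$ invariant.

Our main tool is the family of functions
\[A_i(\tau)=f(B_i,B_i+\tau)\qquad(\tau\in V),\]
which $G_0$ permutes transitively. The function $A_i$ equals $m$ on $W_i$ and is $0$ or $1$ elsewhere. For $1\ne\chi\in V^*$ we have
\begin{equation}\label{F}
\chi(B_i)\overline{\chi(B_j)}=\d\sum_{\tau\in V}f(B_i,B_j+\tau)\chi(\tau).
\end{equation}

\begin{lemma}\label{gram}
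The following hold in either orientation, for $i\ne j$.
\begin{itemize}
\item[\rm(1)] Exactly $J$ vectors $\tau$ satisfy $f(B_i,B_j+\tau)=1$. So $|W_i+W_j|$ divides $J$ and $M\kappa$, and $t_p|W_i+W_j|$ divides $M\om$.
\item[\rm(2)] Summing over $V^\#$, we have $\sum A_i=P$, $\sum A_iA_j=z$ and $\sum A_i^2=z+M\om$. The $A_i$ are linearly independent on $V^\#$, so $t\le v-1$.
\end{itemize}
\end{lemma}

\begin{proof}
For any blocks $B,C$ we have $\sum_\tau|B\cap(C+\tau)|=k^2$, that is, $\sum_\tau f(B,C+\tau)=J$. With \eqref{E3} this gives (1). Counting quadruples shows that
\[\sum_\tau|B\cap(B+\tau)|\,|C\cap(C+\tau)|=\sum_\tau|B\cap(C+\tau)|^2,\]
and the same identity follows for $f$. This gives the sums in (2). The Gram matrix has the non-zero eigenvalues $M\om$ and $M\om+tz=P^2/c$.
\end{proof}

We shall use the following remark. If a group of affine maps has a normal $p'$-subgroup whose linear parts fix no common non-zero vector, then that subgroup has a unique fixed point, which the whole group fixes.

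\begin{lemma}\label{res}
If $J=v$, or if $B$ is a coset of $W$, then {\rm Proposition \ref{affine}} holds.
\end{lemma}

\begin{proof}
If $B$ is a coset, then $x=0$, $y=\d\ge2$, and $J=\om^2/y$ is a power of $p$. By \eqref{E3}, $(\om-1)^2>(v-1)(y-1)$. This fails if $v\ge2J$, so $J=v$.

Let $J=v$. By Lemma \ref{gram}(1), blocks meeting in $x$ points are translates of each other. The corresponding strongly regular graph is thus disconnected, of valency $m-1$. So it is a union of $b/m$ cliques, and $b/m=(v-1)/(m-1)$ by \eqref{E3}. This number is prime to $p$, so $V$ fixes each clique, and the cliques are the $V$-orbits. Hence $|V:W|=m$ and $A_i$ vanishes outside $W_i$. By \eqref{F}, $\chi(B_i)\ne0$ for $\chi\in W_i^\perp$, while $\chi(B_i)\overline{\chi(B_j)}=0$ for $\chi\ne1$ and $i\ne j$. So the $W_i^\perp$ form a spread of $V^*$, and $H$ is transitive on $(V/W)^\#$.

If $m=2$ we are done. Otherwise apply \cite{Ka2} to the linear space on $V^*$ defined by the spread. Either the spread is Desarguesian and $H$ induces a subgroup of $\GaL_1(m)$ on $V/W$, or it is one of the four exceptional spreads and $-1\in G_0$. In both cases the group induced by $H$ has a non-trivial normal subgroup of scalars. The group induced by $K$ on $V/W$ is isomorphic to it, so it fixes a point and is transitive on the others. Thus $B$ or its complement is a coset of $W$, and we are in Example \ref{spread}. The planes are excluded by $\d>1$.
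\end{proof}

For the rest of this section, \emph{suppose that $\D$ is a counterexample to Proposition \ref{affine}}. Then $0<J<v$ in both orientations, $W_i+W_j\ne V$ for all $i,j$, and neither $B$ nor its complement is a coset of $W$.

\subsection{$-1\in G_0$ with $p$ odd, or $G_0\le\GaL_1(v)$}

\begin{lemma}\label{equi}
Suppose that $H$ contains a normal subgroup $Z$ of $G_0$ of prime order $\ell\ne p$. Then $\om=1$. After complementing if necessary, the $B_i$ can be chosen to be $Z$-invariant, to miss $0$, to be permuted by $G_0$, and to meet pairwise in $x$ points. Moreover $P=c(m-h)$, where $h=k/(c\d)$.
\end{lemma}

\begin{proof}
The group $Z$ fixes no non-zero element of $V$ or of $V/W_i$. So each $V$-orbit contains exactly one $Z$-invariant block, which we take as $B_i$. These blocks form a $G_0$-orbit, and we may assume that they miss $0$. Their intersections have size divisible by $\ell$. As $\ell\nmid\d$, they all have the same size. Choose the orientation in which it is $x$.

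Each non-zero vector lies in $\d h$ of the $B_i$. So for a block $C$, the sum $\sum_if(C,B_i)$ depends only on whether $0\in C$. Taking $C=B$, we see that it is $m$ if $0\notin C$, and hence $m-h$ if $0\in C$. If $m<0$, every block missing $0$ must be some $B_i$. Then $B-\tau=B$ for all $\tau\notin B$, so the complement of $B$ is $W$, which is excluded. The orientation is therefore positive.

Summing over $C=B+\tau$ gives $tJ=mv-hk$. With $hk-tx/\d=m$ this yields $P=c(m-h)$. So $\sum_iA_i(\tau)=P/c<m$ for every $\tau\ne0$, which forces $\om=1$.
\end{proof}

\begin{lemma}\label{odd}
If $p$ is odd, then $-1\notin G_0$.
\end{lemma}

\begin{proof}
Suppose that $-1\in G_0$. The number $|B\cap(2a-B)|$ is odd if and only if $a\in B$. Note also that $\d$ is odd.

Assume first that $-1\notin H$, and take the orientation with $x$ even. Then $f(B,2a-B)$ is the indicator function of $B$. So $J=k$, and $\chi(B)^2=\d\,\chi^2(B)$ for $\chi\ne1$. Taking $|\chi(B)|$ maximal gives $|\chi(B)|\le|\d|$. By Parseval's identity, $k(v-k)\le(v-1)\d^2$. But \eqref{E1} and the last expression in \eqref{E3} give the opposite strict inequality.

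So Lemma \ref{equi} applies with $Z=\langle-1\rangle$, and $x$ is even. On $V^\#$, the function $A_i$ is then the indicator of $2B_i$. Hence $P=k$ and $z=x$, so $M=m\d$ and $m=\d+1$. By \eqref{E1}, $p\mid k$, so $J=k+\d+1$ is prime to $p$ and $\d=k_p^2$. By \eqref{F},
\[\chi(B)^2=\d\,(\chi^2(B)+\d+1)\qquad(\chi\ne1).\]
Let $\nu$ be the $p$-adic valuation on the $p$th cyclotomic field, let $\xi=\chi(B)$, and let $\xi'$ be a Galois conjugate of $\xi$. Then $\xi/k_p$ and $\xi'/k_p$ are units at $\nu$ with the same residue. So $\nu(\xi+\xi')=\nu(k_p)<\nu(\d)$. On the other hand, $(\xi-\xi')(\xi+\xi')$ is $\d$ times a conjugate of $\xi-\xi'$. Hence $\xi=\xi'$. Thus $\xi$ is rational and $(2\xi-\d)^2=\d(5\d+4)$.

Let $\ell$ be a prime divisor of $5\d+4$, so $\ell\nmid2p$. By Fourier inversion, the function $2\cdot1_B-\d\cdot1_{\{0\}}$ is constant modulo $\ell$. But it takes the values $0$ and $2$.
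\end{proof}

\begin{lemma}\label{full}
If $p=2$, then $t\ne v-1$.
\end{lemma}

\begin{proof}
Suppose that $t=v-1$, so $\kappa=\om\ge4$. Put $u=v/\om$. Each non-trivial character lies in $u-1$ of the $W_i^\perp$, and any two of these subgroups meet non-trivially. So $(u-1)(u-2)\ge v-2$, whence $\om^2<v$. Each non-zero vector lies in $\om-1$ of the $W_i$, so $W\cap W_j=0$ for some $j$. By Lemma \ref{gram}, $\om^2\mid J$ and $\om\mid M$. In particular $m\ge\om$.

Fix $\tau\ne0$, and consider the $\om-1$ sets $A_i^{-1}(1)$ with $\tau\in W_i$. They have size $s=J-m\om$, and any two meet in at most $z-m^2$ points. So $z\ge m^2$, and the Cauchy--Schwarz inequality gives
\[\frac{s(v-s)}v\ge\frac{\om-2}{\om-1}\,m(2m-\om).\]
With $z'=v-J-(m-1)^2$, equation \eqref{E2} becomes $zz'=M(M-\om)$. Hence $0<z'<(m-1)^2$ and $J>v-J$. By \eqref{E4} and \eqref{E3},
\[s(v-s)=J(v-J)+m\om(2J-v-m\om)<m^2(v-J)+(m-1)^2J<v(M+\tfrac12).\]
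Combining the two estimates, we get $(\om-2)(2m-\om)\le(\om-1)(m-1)$, so $m\le\om+1$.

If $m=\om+1$, then $z$ is odd and divides $\om^3(\om+1)$, contrary to $z\ge m^2$. If $m=\om$, then $z'\equiv2\om-1\pmod{\om^2}$. So $z'=2\om-1$ divides $\om^2(\om-1)(\om-2)$, which is impossible.
\end{proof}

\begin{lemma}\label{semi}
$G_0\not\le\GaL_1(v)$.
\end{lemma}

\begin{proof}
Suppose that $G_0\le\GaL_1(v)$, and write $S=\GL_1(v)$. By Hilbert's Theorem 90, a subgroup of $\GaL_1(v)$ that meets $S$ trivially fixes a non-zero vector. If $p$ is odd, a Sylow $2$-subgroup of $G_0$ therefore contains $-1$, contrary to Lemma \ref{odd}. So $p=2$.

{\bf(a)} \emph{We may take $G_0$ regular on $V^\#$.} Let $\pi$ be the set of primes dividing $|S:S\cap G_0|$. Let $N\le G_0$ be the Hall $\pi'$-subgroup of $S$, and put $n=|S:N|$. Some $\pi$-element $g\in G_0$ permutes the orbits of $S\cap G_0$ on $V^\#$ in one cycle. On the set $\mathbb Z/n$ of $N$-orbits it acts as $i\mapsto ai+e$, where $a\equiv1$ and $e\not\equiv0$ modulo each prime in $\pi$. As $n$ is odd, such a map is an $n$-cycle \cite{HD}. A field automorphism of prime order $\ell\mid v-1$ acts non-trivially on the Sylow $\ell$-subgroup of $S$. So $g^n=1$, and $N\langle g\rangle$ is regular.

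{\bf(b)} \emph{Equations.} Now $c=|H|$, and $c>1$ by Lemma \ref{full}. Elements of prime order in $G_0$ lie in $S$, so Lemma \ref{equi} applies. As $H$ is semiregular, $c\mid P$, and $h$ is an integer. The normal subgroup $H\cap S$ of $G_0$ fixes every $B_i$, so its order $c_0$ divides $k$, $x$ and $m$. Write $c=c_0d$ and $m=c_0\mu$. Then $H$ induces a group of $d$ field automorphisms, so $v=q_0^d$. If $g$ generates $H$ modulo $S$, the elements of prime order in $\langle g\rangle$ lie in $\F_{q_0}$. So each prime divisor of $d$ divides both $c_0$ and $q_0-1$.

Put $u=t-\d h$. Double counting, for the $B_i$ and for the supports of the $A_i$ in $V^\#$, gives $m(t-1)=chu$ and $M(t-1)=P(t-m+h)$. Hence
\begin{equation}\label{nf}
mu(h-1)=(m-h)\big((\d+1)h-m\big).
\end{equation}
By \eqref{E1} we have $J_2=\d h_2^2$, and this divides $M$ by \eqref{E3}. Since $J=c(m-h)+m\equiv h\pmod2$, the number $h$ is even. By \eqref{nf}, $m$ divides $(\d+1)h^2$ and $m<(\d+1)h$. So $m$ is odd and $m\equiv1\pmod\d$. Also $z\ge0$ gives $c(m-h)\ge M$, so $c>m$ and $d\ge\mu+2$.

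{\bf(c)} \emph{A bound for $v$.} Put $a=du-\mu\d$ and $\xi=dh-\mu$. The equation $m(t-1)=chu$ gives
\[ah=\mu(u-1)\ge0,\qquad a\xi=\mu(\mu\d-d).\]
As $\d$ divides $v-k=1+c_0a+m\d$, we have $a\equiv-\mu\pmod\d$, and so $\xi\equiv d\pmod\d$. Since $\xi>d$, it follows that $\xi>\d$. Therefore $0<a<\mu^2$ and $\d\le a+\mu$. In particular $\mu\ge3$, $\d<\mu(\mu+1)$ and $\d^2/a\le(\mu+1)^2$. Hence $\d h=\d(\xi+\mu)/d<\mu^2(\mu+1)$ and $u<\mu^2$. This yields
\[t<\mu^2(\mu+2),\qquad c_0<\tfrac32\mu(\mu+1),\qquad q_0^d-1=c_0dt<\tfrac32d^6 .\]
Here $d\ge5$ is odd, $q_0\ge4$, and $q_0\ge8$ if $d=5$ or $7$. So $d=9$ and $q_0=4$. Then $c_0t=3\cdot7\cdot19\cdot73$ with $3\mid c_0$, $c_0<84$ and $t<441$, which is impossible.
\end{proof}

\subsection{$G_0=\SL_n(q)$ or $\G_2(q)'$}

Here $V=\F_q^n$ with $n\ge2$. Let $R$ be the stabilizer in $G_0$ of a non-zero vector, and let $L$ be the $1$-space that this vector spans.

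\begin{lemma}\label{st}
Let $R\le H\le(G_0)_L$. Then $A_1$ is not constant on $V\setminus L$.
\end{lemma}

\begin{proof}
Otherwise choose the orientation in which $A_1$ vanishes outside $L$. Then $z=0$, so $J=m^2$ and $P=M=\kappa$. For $1\ne\chi\in L^\perp$, \eqref{F} gives $|\chi(B)|^2=\d m^2$. So the orientation is positive. Take $k\le v/2$.

By \eqref{E1}, $k_p^2=\d m_p^2$. So $D=m\sqrt\d$ is an integer and $x_p=k_p=D_p$. We have $(k-D)(k+D)=xv$, and both factors lie strictly between $0$ and $v$. Comparing $p$-parts gives $p=2$ and $k+D=v/2$, whence $v=4\d m$. Since $c=|H:R|$ is odd and $M=c\om$, we get $m=\om\ge4$ and $c=\om-1$. Thus $P=m(\om-1)$, so $A_1$ vanishes outside $W$, and $\chi(B_i)=\pm D$ for $1\ne\chi\in W_i^\perp$. As $H$ induces $\om-1$ scalars on $L$, the $W_i$ are the $1$-spaces of $V$ over $\F_\om$. Write $v=\om^a$. Then $a\ge3$, because $J<v$.

If $a=3$, these are the parameters of the designs in \cite{BH}. But then $G_0=\SL_3(\om)$, and $H$ induces $\GL_2(\om)$ on $V/W$. As in Lemma \ref{res}, $B$ or its complement is a coset. So $a\ge4$.

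Write the Fourier transform of $2\cdot1_{B_i}-1$ as $2Ds_i$. Then $s_i$ is $\pm1$ on $W_i^\perp$ and $0$ elsewhere, $s_i(1)=-1$, and $\sum_\chi s_i(\chi)s_i(\chi\psi)=0$ for $\psi\ne1$. Since $J=\om^2$, the set in Lemma \ref{gram}(1) is one coset of $W_i+W_j$. So by \eqref{F}, $s_is_j$ is a homomorphism on $W_i^\perp\cap W_j^\perp$. Fix $\psi\ne1$. It follows that
\[\sigma(\chi)=s_i(\chi)s_i(\chi\psi)s_i(\psi),\quad\text{where }\chi,\psi\in W_i^\perp,\]
is independent of $i$. This function on $V^*$ has sum $0$ on each $\F_\om$-hyperplane through $\psi$. Let $\sigma_0$ be its sum on the $1$-space $\langle\psi\rangle$. The point-hyperplane incidence matrix of $V^*/\langle\psi\rangle$ is invertible. So for every $2$-space $E\ni\psi$, the sum of $\sigma$ on $E\setminus\langle\psi\rangle$ is $-\sigma_0(\om-1)/(\om^{a-2}-1)$. This is an integer and $|\sigma_0|\le\om$, so $\sigma_0=0$.

Consequently $s_1$ has zero autocorrelation on a $2$-space $E\le W^\perp$ and on each of the $\om+1$ one-dimensional subspaces of $E$. Its sums over these spaces are therefore $\pm\om$ and $\pm\sqrt\om$. Adding the latter, we find that an odd multiple of $\sqrt\om$ equals $\pm\om-\om$. This is absurd.
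\end{proof}

\begin{lemma}\label{sln}
$G_0\ne\SL_n(q)$ for odd primes $n$.
\end{lemma}

\begin{proof}
A proper subgroup of index less than $q^n$ lies between the stabilizers of a vector and of its $1$-space, in $V$ or in its dual, or it is $3.\A_6<\SL_3(4)$. In the last case $\om=1$ and $\kappa=63/56<2$. As $R$ is transitive on $V\setminus L$, Lemma \ref{st} leaves the case where $H$ contains the stabilizer of a linear form, with kernel $\Pi$ say. Then $c$ divides $q-1$.

A non-zero $H$-invariant subgroup of $V$ contains $\Pi$, so $\om=1$. The function $A_1$ is constant on $\Pi^\#$ and on each other coset of $\Pi$. Choose the orientation in which it is $0$ on $\Pi^\#$, and let it be $1$ on $s$ cosets. Then $P=sq^{n-1}$ and $z=s^2q^{n-2}$. So $M=s(q-s)q^{n-2}$, and $Mc=s^2q^{n-2}$ by \eqref{E3}. Thus $s=c(q-s)$ and $M=c(q-s)^2q^{n-2}$. As $M$ is a product of consecutive integers, $M_p\le c+1\le q$. Hence $n=3$, $s=c=q-1$ and $M=q(q-1)$, with $q\ge4$ because $\kappa>2$.

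For $1\ne\chi\in\Pi^\perp$ we get $|\chi(B)|^2=\d(m-q^2)$, so the orientation is negative. In the positive one, $J=q^2+q-1$, and $\d=k_p^2$ by \eqref{E1}. For $\chi\notin\Pi^\perp$ we have $|\chi(B)|^2=\d(q-1)$, which rules out $p=2$. A Levi subgroup $\GL_2(q)$ of $K\cong H$ has a central element without non-zero fixed vectors, so it fixes a point. Its orbits have lengths $1$, $q-1$, $q^2-1$ and $(q-1)(q^2-1)$. As $p\mid k$, after complementing we have $k=q$ or $q^2$. Then $\d=k^2>k$, which is false.
\end{proof}

\begin{lemma}\label{w}
If $p=2$, $\om=1$ and $v=4w^2$ with $w\ge2$, then $t\ne w(2w-1)$.
\end{lemma}

\begin{proof}
Otherwise $w\mid M$ by Lemma \ref{gram}, and \eqref{E4} forces $m=w$. The discriminant of \eqref{E2}, as an equation for $P$, is then $(2w+1)^2(4w-3)$. But $4w-3\equiv5\pmod8$.
\end{proof}

\begin{lemma}\label{sl2}
$G_0\ne\SL_2(q)$ for even $q\ge4$.
\end{lemma}

\begin{proof}
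We have $|H|\ge q$. Dickson's list of subgroups gives three cases.

{\bf(a)} $H$ has order $q+1$ or $2(q\pm1)$ and is irreducible over $\F_2$. Then $\om=1$, and $\kappa>2$ gives $t=q(q-1)/2$, contrary to Lemma \ref{w}.

{\bf(b)} $H=\SL_2(q_0)$ with $q=q_0^2$. Then $\om\in\{1,q\}$ and $t=q_0(q+1)$. Take $L$ not defined over $\F_{q_0}$, and let $s$ be the sum of $A_1$ on $L^\#$. The orbit of $A_1$ under $(G_0)_L$ has length $t_1=q(q_0-1)$. Its sum is constant on $L^\#$ and on $V\setminus L$, and has squared norm $t_1M\om+t_1^2z$. Using $z=P^2/(v-1)-M\om/t$, this simplifies to
\[((q+1)s-P)^2=M\om(q_0+1)^2 .\]
But $M=m(m-1)$ is not a square.

{\bf(c)} $R\le H\le(G_0)_L$. An $R$-invariant subgroup of $V$ contains $L$ or lies in $L$, so $W<L$. In suitable coordinates, $A_1(a,0)=\phi_0(a)$ for $a\ne0$, and $A_1(a,a')=\phi_1(a')\in\{0,1\}$ for $a'\ne0$. Let $s_0,s_1$ be the sums of $\phi_0,\phi_1$ over $\F_q^\#$. By Lemma \ref{st}, $\phi_1$ is not constant. For $\zeta\in\F_q^\#$, the inner product of $A_1$ with its image $A_1(\zeta a',a/\zeta)$ is
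\begin{equation}\label{conv}
z=s_1^2+2\sum_{a\ne0}\phi_0(\zeta a)\phi_1(a).
\end{equation}
So this sum is independent of $\zeta$, and equals $s_0s_1/(q-1)$. Also $P=s_0+qs_1$.

Let $\om=1$. Take a character $\theta\ne1$ of $\F_q^\#$ with $\hat\phi_1(\theta)\ne0$. Then $\hat\phi_0(\theta)=0$ by \eqref{conv}. The inner products of $A_1$ with its images $A_1(\zeta a,a'/\zeta)$ give $|\hat\phi_0(\theta)|^2+q|\hat\phi_1(\theta)|^2=Mc$. So $q\mid M$, contrary to \eqref{E4}.

Let $\om>1$. By \eqref{E3}, $M\kappa=(s_0-s_1)^2$. By Lemma \ref{gram}, $\om\mid M$ and $\om^2\mid M\kappa$. Also $\om\mid m+s_0$, since $A_1$ is $W$-invariant. Hence $s_1\equiv s_0\equiv-m\equiv0$ or $-1\pmod\om$. Choose the orientation in which $\gamma=1-2s_1/(q-1)$ is positive. Then
\[M=P-z=s_1(s_1+1)+\gamma\big((q-1)s_1+s_0\big).\]
As $s_0\ge-|m|(\om-1)$, this forces $s_1<|m|$. The sum in \eqref{conv} equals $m\eta+\rho$, where $\eta$ counts the $a$ with $\phi_1(a)=1$ and $\zeta a\in W$, and $0\le\rho\le s_1$. So $\eta$ is independent of $\zeta$, and $\eta(q-1)=s_1(\om-1)$. Now $0<\eta<(\om-1)/2$ and $\eta\equiv s_1\pmod\om$, a contradiction.
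\end{proof}

\begin{lemma}\label{g2}
$G_0\ne\G_2(q)'$ for even $q$.
\end{lemma}

\begin{proof}
Let $q=2$. By Lemma \ref{full}, $t\in\{28,36,56\}$. If $t\ne36$, then $H$ is irreducible, and we contradict Lemma \ref{w} or $\kappa>2$. If $t=36$, then $H=\PSL_2(7)$ and $\om=8$. Lemma \ref{gram} gives $8\mid M$, contrary to \eqref{E4}.

Let $q\ge4$. The non-parabolic proper subgroups of index less than $q^6$ are $\SL_3(q).2$, $\SU_3(q).2$, $\SU_3(q)$, and ${\rm J}_2$ for $q=4$. They are irreducible over $\F_2$. The first three contradict $\kappa>2$ or Lemma \ref{w}. For ${\rm J}_2$ we have $t=416$, so $m=32$, and \eqref{E2} has the non-square discriminant $5^3\cdot4473$.

So $H$ fixes a point or a line of the generalized hexagon. A line stabilizer has four orbits on lines and only three on $V^\#$. Since the $A_i$ are independent, it does not contain $H$. Thus $H$ has index less than $q$ in $(G_0)_L$, and so contains $R$. There is an $R$-invariant $3$-space $\Pi$ with $L<\Pi<L^\perp$, and $R$ is transitive on $\Pi\setminus L$, on $L^\perp\setminus\Pi$ and on each other coset of $L^\perp$. If $W\not\le L$, then $\Pi\le W$ and $W+W_j=V$ for some $j$. Hence $W\le L$.

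Let $a_0,a_1,a_2,a_3$ be the means of $A_1$ on $L^\#$, $\Pi\setminus L$, $L^\perp\setminus\Pi$ and $V\setminus L^\perp$, and put $e_j=a_j-a_{j+1}$. Then $a_1,a_2\in\{0,1\}$ and $(q-1)e_2\in\mathbb Z$. Averaging the $A_i$ that belong to each point of the hexagon gives the matrix $\sum a_jD_j$, where the $D_j$ are the distance matrices of the point graph. From the eigenvalues $2q-1$, $-1$, $-q-1$ of that graph we obtain its non-trivial eigenvalues
\[e_0+2qe_1+q^2e_2,\qquad e_0-q^2e_2,\qquad e_0-qe_1+q^2e_2 .\]
By Lemma \ref{gram}(2), each has square $M\kappa/(q-1)^2$. If $e_1\ne0$, this gives $|e_2|=1/q$ or $1/(2q)$, which is impossible. So $e_1=0$ and $e_0e_2=0$. By Lemma \ref{st}, $e_2\ne0$. Then $q^4\mid M\kappa$, so $q^3\mid M$, contrary to \eqref{E4}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{affine}]
By Hering's theorem \cite[Appendix 1]{Li}, one of the following holds\,: $G_0\le\GaL_1(v)$; $p$ is odd and $-1\in G_0$; or $G_0$ contains a transitive subgroup $\SL_n(q)$ with $n$ an odd prime, $\SL_2(q)$ with $q\ge4$ even, or $\G_2(q)'$ with $q$ even. Here we use the field extension subgroups of the linear and symplectic groups, and the subgroup $\SL_2(4)$ of $\A_6$ and $\A_7$. Lemmas \ref{odd}, \ref{semi}, \ref{sln}, \ref{sl2} and \ref{g2} exclude all these possibilities.
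\end{proof}

\section{The almost simple case}\label{s6}

\begin{hypothesis}\label{hS}
We have $\d>1$ and $\kappa>2$, and $G$ is almost simple. The $2$-transitive subgroup $T\le G$ is the socle, or is $\PGaL_2(8)$ of degree $28$. We now write $K=T_B$. Thus $K$ is intransitive on $\calP$, and $v<|T:K|<\binom v2$.
\end{hypothesis}

\begin{proposition}\label{as}
Under {\rm Hypothesis \ref{hS}} and the assumptions of {\rm Theorem \ref{main}}, $\D$ or its complement is as in parts {\rm(2)--(5)} of that theorem.
\end{proposition}

Lemmas \ref{l2}--\ref{rest} cover the possible groups $T$ and together prove the proposition. Their conclusions are stated up to complementation.

\begin{lemma}\label{l2}
If $T=\PSL_2(q)$ and $v=q+1$, then $q=7$ and $\D=\AG_2(3,2)$.
\end{lemma}

\begin{proof}
By Lemma \ref{reg}, $\d$ is prime to $q$. If $q\not\equiv3\pmod4$, then Lemma \ref{char} applies to the translation subgroup and shows that $B$ contains all or none of its regular orbit. So $q\equiv3\pmod4$. Since $|K|>q-1$ and $K$ is intransitive, Dickson's list leaves $(q,K)=(7,\A_4)$ or $(31,\A_5)$. The first gives $\AG_2(3,2)$. For the second, \eqref{E2} reads $P(31-P)=27M$ and forces $M=4$, which is impossible.
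\end{proof}

\begin{lemma}\label{ld}
If $T=\PSL_d(q)$, $d\ge3$, acts on the points of $\PG(d-1,q)$, then $\D$ is $\PG_{d-3}(d-1,q)$ or a design on $21$ points in {\rm Table \ref{tab}}.
\end{lemma}

\begin{proof}
Lemma \ref{char}, applied to the elations with a given axis, shows that $\d$ is a power of the characteristic $p$.

{\bf(a)} Let $K$ be irreducible. An irreducible intransitive subgroup of index less than $\binom v2$ exists only for $d=3$ and $q=q_0^2$. It is the stabilizer of a Baer subplane, of a Hermitian curve ($q>4$) or of a hyperoval ($q=4$), and it has two orbits on points. For $q=4$ we obtain the designs in Table \ref{tab}. Let $q_0\ge3$.

For a subplane, $k^2/v<2$ gives $x\le1$, and an elation whose axis is a line of the subplane gives $y>q_0$. So $x=1$, $\d=q_0$, $m=q_0+1$ and $J=2k$. Then $P^2<(v-1)z$, contrary to \eqref{E3}. For a curve, an elation whose centre is on the curve and whose axis is the tangent there gives $x=1$. So $m$ is a power of $p$, and $J=m(q_0^3-q_0+2-1/q_0)\le v$ gives $m\le q_0$. Then $P$ and $v-1-P$ both exceed $2M$, contrary to \eqref{E2}.

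{\bf(b)} Let $K$ be reducible. We claim that $K$ contains the unipotent radical $Q$ of $T_U$ whenever it fixes a subspace $U$. Otherwise, by Clifford's theorem, $|T_U:K|$ exceeds the length of some $T_U$-orbit on the non-trivial characters of $Q$. If $\dim U\in\{1,d-1\}$, this gives $b\ge vq^{d-1}$. In the other cases it gives $b\ge q^2b_2$, where $b_2=v(v-1)/(q(q+1))$ is the number of lines. Both bounds exceed $\binom v2$.

Take a composition series $0=U_0<\dots<U_s=\F_q^d$ for $K$. By the claim, the part of $B$ in $U_j\setminus U_{j-1}$ is the preimage of a set $X_j$ of points of $U_j/U_{j-1}$. Call $X_j$ trivial if it is empty or everything. A non-trivial $X_j$ has at least $q+1$ images under $\SL(U_j/U_{j-1})$, by Fisher's inequality. Since $b<(q+1)^2b_2$, at most one $X_j$ is non-trivial.

Suppose that there is one, and let $a=\dim U_j/U_{j-1}$. Its orbit under $\PGL_a(q)$ has at most two intersection numbers, and its stabilizer is irreducible. Apply \cite{Ka1}, Proposition \ref{one}, Lemma \ref{l2} and induction on $d$. The sporadic designs that arise do not admit $\PGL_a(q)$. So $a=2$, and $X_j$ is a pair or the complement of a pair. But then $b\ge b_2\binom{q+1}2=\binom v2$.

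So all $X_j$ are trivial, and $B$ is the union of alternate layers of a flag. If the flag has one member, its dimension is $2$ or $d-2$, as there are two intersection numbers. This gives the stated design, since $\d>1$. Otherwise, moving a member of dimension $i$ produces a block $C$ with $|B\setminus C|=q^{i-1}$. So $(m-1)\d$ and $m\d$ are powers of $q$. Hence $m=q=2$, and the flag has two members, of consecutive dimensions. After complementing, $x=0$, $J=4\d$ and $v\ge8\d-1$. Again $P^2<(v-1)z$.
\end{proof}

\begin{lemma}\label{sz}
$T\ne\Sz(q)$.
\end{lemma}

\begin{proof}
Here $v=q^2+1$, and $\d$ is odd by Lemma \ref{reg}. Complement so that $k$ is odd, and choose the orientation with $x$ even. Then $m$ is odd, so $|K|_2$ divides $m-1$. An involution $g$ fixes one point, and $|B\cap B^g|$ is odd exactly when that point is in $B$. For any points $\alpha,\alpha'$, equal or not, $q-1$ involutions map $\alpha$ to $\alpha'$. Summing $f(B,B^g)$ over the involutions therefore gives
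\[(q-1)J=(q-1)k+\iota(m-1),\]
where $\iota$ is the number of involutions in $K$. As $|K|>2(q-1)$, the list of subgroups of $\Sz(q)$ shows that $\iota=(2^a-1)n$, where $2\le2^a\le|K|_2$ and $n$ divides $q^2+1$. Hence $|m-1|\ge|K|_2(q-1)/(2^a-1)>q-1$. Since $b\ge2v$, this contradicts \eqref{E4}.
\end{proof}

\begin{lemma}\label{u3}
If $T=\PSU_3(q)$, then $q=3$ and $\D={\mathcal Q}^-(6)$.
\end{lemma}

\begin{proof}
Take $k\le v/2$, and let $\e\ge2$ be least with $\d\mid\e^2$. Let $Q$ be the unipotent radical of $T_\alpha$. The non-trivial orbits of $Q'$ are the lines of the unital through $\alpha$, with $\alpha$ removed. By Lemmas \ref{char} and \ref{reg}, all lines meet $B$ in the same number of points modulo $\e$. Counting from a point outside $B$ shows that this residue is $0$. The same holds for the complement, so $\e\mid q+1$. Counting from a point of $B$ gives
\[k\ge k_0:=1+(\e-1)q^2,\]
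so $\e\le(q+1)/2$. Since $\d\mid q^3+1$, it follows that $\d$ divides $(q+1)\gcd(3,q+1)$. By \eqref{E1},
\begin{equation}\label{ul}
m>q(\e-1)(q+1-\e)/\d .
\end{equation}
If $q\ne3,5$, then $b\ge q^2(q^2-q+1)$, because $K$ contains no conjugate of $Q$. So
\begin{equation}\label{uu}
\kappa\le q(q+1),\qquad 4M\le q^5/(q^2-q-1).
\end{equation}
If $q=5$, then $b\ge175$ and $m\le11$.

Write $\d=3(q+1)/j$ and $\e^2=\rho\d$. The right side of \eqref{ul} is
\[q\sqrt{q+1}\,\sqrt{\rho j/3}\,\Big(1-\frac1\e\Big)\Big(1-\frac\e{q+1}\Big),\]
whereas \eqref{uu} gives $m<\frac12q\sqrt{q+1}+1$. For $q\ge13$ this forces $j\le2$ and $\rho j\le3$, so that $q+1$ is $1$, $3$ or $6$ times a square. Comparing \eqref{ul} and \eqref{uu} for these $q$, and for $q\le11$, leaves $q=3$, $q=5$ and
\[(q,\d)=(8,9),\ (11,18),\ (11,36),\ (23,72),\ (47,144),\ (107,324),\ (191,576).\]
Each multiple $k$ of $\d$ in $[k_0,v/2]$ determines $m$ and $J$ by \eqref{E1}, since $0<J\le v$. It then determines $\kappa$ by \eqref{E3}.

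Let $q\le11$. Within the above bounds on $m$, the numbers $b$ and $\lambda$ are positive integers only for $(q,k,|K|)=(3,12,96)$, $(11,648,1440)$ and $(11,666,1480)$. The group $\PSU_3(11)$ has no subgroups of these orders. The subgroups of order $96$ in $\PSU_3(3)$ form two classes, with orbit lengths $4+24$ and $12+16$. So the design is unique, and it is ${\mathcal Q}^-(6)$ because $\PSU_3(3)<\Sp_6(2)$.

Let $q\ge23$, so $q$ is prime. If $q$ divides $|K|$, then $q\mid M$. Otherwise $K$ normalizes a torus of order $(q+1)^2/3$ or $(q^2-q+1)/3$, since $|K|>2(q^2-1)/3$. Then $(q-1)/2$ divides $M$, because $M\kappa$ is an integer. This excludes $q=23$, where $m=43$. For $q=47$, $107$, $191$ it leaves respectively
\[m\in\{138,139,141,142,161,162\},\qquad m\in\{530,531,535,536\},\qquad m=1311 .\]
Each $m$ arises from at most three values of $k$. Among these, $0<\kappa\le q(q+1)$ only for $(q,k/\d)=(47,241)$ and $(107,646)$, and in neither case is $b$ an integer.
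\end{proof}

\begin{lemma}\label{ree}
If $T=\Ree(q)$ with $q\ge27$, then $x>0$ and $G$ is not flag-transitive.
\end{lemma}

\begin{proof}
Here $v=q^3+1$ and $|K|=\kappa(q-1)$. Put $e=|K|_3$, so that $e\le m$ by Lemma \ref{reg}. Since $|K|>2(q-1)$, the subgroup structure of $T$ gives four possibilities\,:
\begin{itemize}
\item[(i)] $K$ fixes a point\,;
\item[(ii)] $K\ge\PSL_2(q)$\,;
\item[(iii)] $K=\PSL_2(8)$, or $K=\Ree(q_0)$ with $q\ge q_0^3$\,;
\item[(iv)] $e\le3$ and $|K|\le2e(q+\sqrt{3q}+1)$.
\end{itemize}
As $e<q^3$, we always have $b\ge(q-1)v$. So \eqref{E4} gives $m<0.52\sqrt v$, and $m\le72$ if $q=27$.

In case (ii), one orbit of $\PSL_2(q)$ is a line of the Ree unital, and the others have length divisible by $(q^3-q)/4$. As $\d>1$, $k$ or $v-k$ equals $j(q^3-q)/4$ with $1\le j\le3$. Then $\d\mid q+1$, and \eqref{E1} gives $m>q^2/6$, which is too large.

Suppose that $x=0$. The blocks through $\alpha$ meet pairwise in $y-1>0$ further points, so there are at most $v-1$ of them. Thus $\kappa\ge k$. Also $(k-1)^2>v-1$ by \eqref{E3}. Hence $|K|\ge k(q-1)>\sqrt v\,(q-1)$, which leaves (i). But there $|K|\le e(q-1)\le m(q-1)<k(q-1)$. So $x>0$, and $k^2>xv\ge\d v$.

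Suppose that $G$ is flag-transitive. Then $k$ divides $n|K|$, where $q=3^n$. Let $e>1$. The group $K$ has fewer than $\sqrt v$ Sylow $3$-subgroups, and $G_B$ permutes their fixed points. So these points lie outside $B$, and $e\mid k$. By Lemma \ref{reg}, $e\d$ divides $x$ or $y$. Hence $k^2>(e-1)\d v>(e-1)k(v-k)/m$, that is,
\[k>\frac{v(e-1)}{m+e-1}\ge\frac{ev}{3m}.\]
In cases (i) and (iii) the middle term exceeds $n|K|$. In case (iv), this bound (for $e=3$) and $k^2>\d v$ leave only $q=27$, $k\in\{222,666\}$ and $\d=2$. Then $m>100$ by \eqref{E1}, a contradiction.
\end{proof}

\begin{lemma}\label{sp}
If $T=\Sp_{2n}(2)$, $n\ge3$, and $v=v_n^\epsilon$, then $\D={\mathcal Q}^\epsilon(2n)$.
\end{lemma}

\begin{proof}
The maximal subgroups of index less than $\binom v2$ are among the following\,: ${\rm O}^\pm_{2n}(2)$; $\G_2(2)$ for $n=3$; and the stabilizers of subspaces $E$, where $\dim E\le2$, or $E$ is maximal totally isotropic and $n\le5$. The subgroups of $\G_2(2)$ of small enough index are transitive.

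If $K\le{\rm O}^\pm_{2n}(2)$, then either $K\ge\Omega^\pm_{2n}(2)$ and $K$ has an orbit of length at least $v-1$, or $n=3$ and $K$ is $\A_7$ or $\Sy_7$. In the second case $v=28$, the points are the edges of the complete graph on $8$ vertices, and $B$ is a star. The image of a star under a transvection outside $\Sy_8$ meets stars in $1$, $2$ and $4$ edges. So this does not occur.

Let $K\le T_E$ with $\dim E\ge2$. The bound on the index gives $K=T_E$. By Witt's lemma, $B$ or its complement consists of the forms that vanish on $E$ (if $E$ is totally isotropic) or are anisotropic on $E$ (if $E$ is non-degenerate). Let $E'$ correspond to another block. For totally isotropic $2$-spaces we find the intersection numbers $8v^\epsilon_{n-3}$, $2v^\epsilon_{n-2}$, $v^\epsilon_{n-2}$, when $E+E'$ has a radical of dimension $3$, $1$, $0$. For non-degenerate $2$-spaces we find $2v^{-\epsilon}_{n-2}$ when $\dim(E+E')=3$, and both $v^+_{n-2}$ and $v^-_{n-2}$ when $E+E'$ is non-degenerate. For $\dim E=n$ we find $2^{\dim(E\cap E')}$. In each case there are at least three values.

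So $K\le T_w$ for a vector $w\ne0$, and $|T_w:K|<v^\epsilon_{n-1}$. Let $Q=O_2(T_w)$. The non-trivial characters of $Q$ form orbits of lengths $2^{2n-2}-1$ and $v^\pm_{n-1}$, the first being a hyperplane with the identity removed. If $Q\not\le K$, consider the annihilator of $K\cap Q$. Either it meets the first orbit and $|T_w:K|\ge2^{2n-2}$, or it has order $2$ and $|T_w:K|\ge2v^-_{n-1}$. Both are too large, so $Q\le K$. The group $Q$ is transitive outside $B_w$, and its orbits on $B_w$ correspond to the $v^\epsilon_{n-1}$ forms of type $\epsilon$ on $w^\perp/\langle w\rangle$. These are permuted $2$-transitively by $T_w$. By Fisher's inequality, $B$ contains all of them or none.
\end{proof}

\begin{lemma}\label{rest}
For the remaining groups $T$, the design $\D$ is ${\mathcal Q}^-(6)$ or is in {\rm Table \ref{tab}}.
\end{lemma}

\begin{proof}
As $\kappa>2$, the group $T$ is not $4$-transitive. We go through the other groups using \cite{ATLAS}.

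{\bf(a)} For $\PSL_2(11)$ of degree $11$, no intransitive subgroup has a suitable index. For $\Ma_{11}$ of degree $12$, $K=\A_6$, with orbit lengths $6+6$. For $\Ma_{22}$, $K=2^4{:}\A_6$ or $\A_7$, with orbit lengths $6+16$ or $7+15$. These give rows of Table \ref{tab}.

{\bf(b)} For $\A_7$ of degree $15$ we have $b\in\{21,35,42,70\}$, and \eqref{E2} excludes $42$ and $70$. If $b=21$, then $K$ is transitive. If $b=35$, then $B$ is a line and $\d=1$.

{\bf(c)} For $\PGaL_2(8)$ of degree $28$, Lemma \ref{reg} gives $\d\mid\gcd(k,28)$. Take $k\le14$. By \eqref{E1} and \eqref{E3}, $b$ and $\lambda$ are positive integers only for $(k,\d,|K|)=(12,2,24)$ and $(14,7,28)$. There is no subgroup of order $28$. So $K=2\times\A_4$, whose orbits are a line of the Ree unital and two sets of size $12$. For each involution $g$ the number $|B\cap B^g|$ is even, so $B$ meets each line of the unital evenly. The two sets cannot both do so, since their union is the complement of a line. Hence $\D$ is unique, and it is ${\mathcal Q}^-(6)$ because $T<\Sp_6(2)$.

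{\bf(d)} Let $T={\rm HS}$. The subgroup $\PSU_3(5)$ has the same orbits as its normalizer, so it is not a block stabilizer. Hence
\[b\in\{1100,2200,3850,4125,5600,5775,7700,8800,11550\},\]
and $m\le7$. The discriminant $175^2-4M(175-\kappa)$ of \eqref{E2} is a rational square only for $b=1100$ and $m=7$, when $P=49$ or $126$. Then \eqref{E1} reads $(88-k)^2=7744-1176\d$ or $7744-1099\d$. Neither has a solution.

{\bf(e)} Let $T={\rm Co}_3$. Then $K={\rm HS}$ and $b=11178$. The discriminant is $275(22275-316M)/81$. It can be a square only if $11\mid M$, and then it is negative.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
If $\d=1$, apply Proposition \ref{one} to $\D$ or its complement. Let $\d>1$. If $\kappa=2$, then $\D$ or its complement is $S(4,7,23)$. Otherwise $\kappa>2$. By Burnside's theorem, $G$ is affine or almost simple, and Proposition \ref{affine} or Proposition \ref{as} applies. The converse follows from \cite{Ka2} and Section \ref{s3}.
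\end{proof}

\end{document}
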